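\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Zakharov--Kuznetsov equation in a half-strip]
{Sharp Weights and Natural Boundary Data for the Two-Dimensional Zakharov--Kuznetsov Equation in a Half-Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zakharov--Kuznetsov equation is studied in a half-strip under four types of lateral boundary conditions. Global weak solutions are constructed for boundary data of the natural regularity $H^{1/3,1}$. If $(1+x)^\alpha u_0\in L_2$ with $\alpha\ge3/8$, they are unique in the class of weak solutions and depend on the data in a Lipschitz way. For $0\le\alpha<3/8$ the solution map is not uniformly continuous on any ball centered at zero.
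\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

This paper deals with the two-dimensional Zakharov--Kuznetsov equation (ZK)
\begin{equation}\label{1.1}
Pu+uu_x=f(t,x,y),\qquad Pu\equiv u_t+bu_x+u_{xxx}+u_{xyy},
\end{equation}
where $b\in\R$. Its three-dimensional prototype was introduced in \cite{ZK} for ion-acoustic waves in a magnetized plasma. It is a standard extension of the Korteweg--de~Vries equation (KdV) to several space variables.

On the plane, the Cauchy problem is locally well-posed in $H^s$ for $s>-1/4$ and globally well-posed in $L_2$ \cite{K}. Much less is known when $y$ ranges over a bounded set. On the cylinder $\R\times\mathbb T$, local well-posedness was proved for $s>3/2$ in \cite{LPS} and for $s\ge1$ in \cite{MP}. After intermediate results, Cao-Labora \cite{CL} reached $s>3/4$ and showed that the underlying bilinear estimate fails for $s<3/4$. Strichartz estimates on the cylinder are developed in \cite{NK}.

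For $L_2$ data one can rely instead on decay as $x\to+\infty$, which the equation converts into smoothness. For KdV this approach goes back to \cite{Ka,KF,GT}. It was applied to ZK in a strip in \cite{BF}, and in a half-strip, with exponential weights, in \cite{LT,L}.

Let $\Sigma_+=\R_+\times(0,L)$, $\Pi_T^+=(0,T)\times\Sigma_+$ and $B_T=(0,T)\times(0,L)$, where $L,T>0$ are arbitrary. We consider \eqref{1.1} in $\Pi_T^+$ with
\begin{gather}
u(0,x,y)=u_0(x,y),\label{1.2}\\
u(t,0,y)=\mu(t,y),\label{1.3}
\end{gather}
and with any one of the lateral conditions
\begin{equation}\label{1.4}
\begin{aligned}
&a)\ u|_{y=0}=u|_{y=L}=0, &&b)\ u_y|_{y=0}=u_y|_{y=L}=0,\\
&c)\ u|_{y=0}=u_y|_{y=L}=0, &&d)\ u\text{ is $L$-periodic in }y.
\end{aligned}
\end{equation}

The closest earlier work is that of Faminskii \cite{F18}. His Theorem~1.1 gives a global weak solution of this problem in weighted $L_2$ spaces if $\mu\in H^{s/3,s}$ with $s>3/2$. For the weight $(1+x)^{2\alpha}$ it gives uniqueness if $\alpha\ge1$. Higher regularity was studied in \cite{F19}. For an equation with an additional fifth-order term, uniqueness holds if $\alpha\ge5/8$ \cite{F22}. A local result without weights is announced in \cite{AD}; we discuss it in Remark~\ref{R3}.

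Here we replace $s>3/2$ by $s=1$ and $\alpha\ge1$ by $\alpha\ge3/8$, in the same class of solutions. We also show that $3/8$ is the exact threshold for Lipschitz dependence on the data.

We follow the notation of \cite{F18}. All data and solutions are real. Let $\Sigma=\R\times(0,L)$, $L_{2,+}=L_2(\Sigma_+)$, $|Du|^2=u^2+u_x^2+u_y^2$ and $\la z\ra=1+|z|$. The symbol $\|\cdot\|$ denotes the $L_2$ norm, and $\iint$ without limits means integration over $\Sigma_+$. Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

Let $\psi_l(y)$, $l\ge1$, be the orthonormal trigonometric eigenfunctions of $-d^2/dy^2$ under the conditions \eqref{1.4}. Their eigenvalues are $\lambda_l=q_l^2$, where $0\le q_1\le q_2\le\dots$ and $1+q_l\sim l$. The space $\widetilde H^k$ consists of the functions $\sum\varphi_l(x)\psi_l(y)$ on $\Sigma$ with $\sum(\|\varphi_l\|_{H^k}^2+l^{2k}\|\varphi_l\|^2)<\infty$, and $\widetilde H^k_+$ is its restriction to $\Sigma_+$. For $\mu=\sum\mu_l(t)\psi_l(y)$ put
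\[
\|\mu\|_{\widetilde H^{1/3,1}(B_T)}^2=\sum_l\bigl(\|\mu_l\|^2_{H^{1/3}(0,T)}+l^2\|\mu_l\|^2_{L_2(0,T)}\bigr).
\]
Since $1/3<1/2$, extension by zero in $t$ is bounded in this norm, and finite sums with $\mu_l\in C_0^\infty(0,T)$ are dense.

A smooth function $\rho>0$ on $[0,\infty)$ is an \emph{admissible weight} if $|\rho^{(j)}|\le c(j)\rho$ for all $j$. The spaces $L_{2,+}^\rho$ and $\widetilde H^{k,\rho}_+$ consist of the functions $\varphi$ for which $\varphi\rho^{1/2}$ lies in $L_{2,+}$ and in $\widetilde H^k_+$, respectively. If both $\rho$ and $\rho'$ are admissible, put
\[
X_w^\rho(\Pi_T^+)=C_w([0,T];L_{2,+}^\rho)\cap L_2(0,T;\widetilde H_+^{1,\rho'}),
\]
where $C_w$ denotes weak continuity. The space $X^\rho(\Pi_T^+)$ is defined in the same way with strong continuity. Let also
\[
\lambda^+(u;T)=\sup_{x_0\ge0}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^Lu^2\,dydxdt.
\]

\begin{definition}[\cite{F18}]
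A function $u\in L_\infty(0,T;L_{2,+})$ is a weak solution of \eqref{1.1}--\eqref{1.4} if
\begin{equation}\label{1.5}
\int_0^T\!\!\iint\bigl(uP\phi+\tfrac12u^2\phi_x+f\phi\bigr)+\iint u_0\phi|_{t=0}+\iint_{B_T}\mu\phi_{xx}|_{x=0}=0
\end{equation}
for all $\phi\in L_2(0,T;\widetilde H_+^2)$ such that $\phi_t,\phi_{xxx},\phi_{xyy}\in L_2(\Pi_T^+)$ and $\phi|_{t=T}=\phi|_{x=0}=\phi_x|_{x=0}=0$.
\end{definition}

Our main results are the following. Each holds in all four cases \eqref{1.4}.

\begin{theorem}\label{T1}
Let $\rho$ and $\rho'$ be admissible weights, and let
\[
u_0\in L_{2,+}^\rho,\qquad \mu\in\widetilde H^{1/3,1}(B_T),\qquad f\in L_1(0,T;L_{2,+}^\rho).
\]
Then problem \eqref{1.1}--\eqref{1.4} has a weak solution $u\in X_w^\rho(\Pi_T^+)$ with $\lambda^+(|Du|;T)<\infty$. If $\rho'(x)\ge c_0(1+x)^{-1/4}$ for some $c_0>0$, this solution is unique in $X_w^\rho(\Pi_T^+)$.
\end{theorem}

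\begin{remark}
There is no smallness assumption. The regularity of $\mu$ is that of the traces of free waves with $L_2$ initial data, see \cite[(1.11) and Lemma~2.3]{F18}. The existence part covers unweighted data: take $\rho=\rho_0\equiv1+\frac2\pi\arctan x$. The uniqueness part also applies to the $H^1$ solutions of \cite[Theorem~1.2]{F18}, for which $\rho'\ge1$ was required.
\end{remark}

\begin{theorem}\label{T2}
Let $\rho=(1+x)^{2\alpha}$ with $\alpha\ge3/8$. Then the solution in Theorem~\ref{T1} belongs to $X^\rho(\Pi_T^+)$, and the map $(u_0,\mu,f)\mapsto u$,
\[
L_{2,+}^\rho\times\widetilde H^{1/3,1}(B_T)\times L_1(0,T;L_{2,+}^\rho)\to X^\rho(\Pi_T^+),
\]
is Lipschitz continuous on every ball.
\end{theorem}

We use the following consequence of \cite[Theorem~1.3]{F18}. Suppose that $u_0\in\widetilde H^3_+$ vanishes for small and for large $x$, that $f\in C_0^\infty(\Pi_T^+)$, and that $\mu$ is a finite sum with $\mu_l\in C_0^\infty(0,T)$. Then the problem has a unique solution such that
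\[
u\in C([0,T];\widetilde H_+^{3,e^{kx}}),\qquad u_t\in C([0,T];L_{2,+}^{e^{kx}})\qquad\text{for all }k\ge1.
\]
We call such data and solutions \emph{regular}.

\begin{theorem}\label{T3}
Let $\rho=(1+x)^{2\alpha}$ with $0\le\alpha<3/8$, let $\mu=0$, $f=0$ and $\varepsilon>0$. Then there are regular solutions $u_n,\widetilde u_n$ and times $t_n\to0$ such that, in the norm of $L_{2,+}^\rho$, the initial values $u_n(0)$ and $\widetilde u_n(0)$ lie in the ball of radius $\varepsilon$ centered at zero and
\[
\|u_n(0)-\widetilde u_n(0)\|_{L_{2,+}^\rho}\to0,\qquad
\|u_n(t_n)-\widetilde u_n(t_n)\|_{L_{2,+}^\rho}\ge\varepsilon.
\]
\end{theorem}

\begin{remark}\label{R3}
The preprint \cite{AD} states local well-posedness in the unweighted space $L_{2,+}$ in case a), with a Lipschitz solution map. Theorem~\ref{T3} with $\alpha=0$ contradicts this assertion: no map that agrees with the regular solutions is Lipschitz near the zero data, however short the time interval. We make no use of \cite{AD}. Theorem~\ref{T3} does not exclude uniqueness for $\alpha<3/8$, and we leave that question open.
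\end{remark}

The exponent $3/8$ has a simple explanation. A wave of frequency $N$ travels to the left with speed of order $N^2$. Hence the factor $(1+x)^\alpha$ is worth $2\alpha$ derivatives, and $2\alpha=3/4$ is the threshold of \cite{CL}.

Several ideas are borrowed. The resonance in Section~\ref{S5} is the one found in \cite{CL} for the periodic case, and we exploit it through a phase shift, as in \cite{KT}. The lattice count in Lemma~\ref{L4} follows the approach of \cite{TT,NK}. Estimating Bourgain norms of a given weak solution and inserting them into an energy identity is in the spirit of \cite{MV}. Controlling the local $L_2$ norm by a functional linear in $u$ is a device from the theory of local decay \cite{MuP,MMPP}. The new ingredients are the bilinear estimate \eqref{2.9}, which is linear in the Bourgain norm and allows reflection at $y=0,L$, and the boundary layer estimate of Lemma~\ref{L6}.

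We often use Ladyzhenskaya's inequality
\begin{equation}\label{1.6}
\|\varphi\|_{L_4(\Omega)}^2\le c\|\varphi\|_{L_2(\Omega)}\bigl\||D\varphi|\bigr\|_{L_2(\Omega)},\qquad \Omega=(x_1,x_2)\times(0,L),
\end{equation}
where $c$ is uniform for $1\le x_2-x_1\le\infty$. Constants may depend on $b$, $L$, $T$ and $\rho$.

Section~\ref{S2} contains the linear and bilinear estimates. Existence is proved in Section~\ref{S3}, uniqueness and Theorem~\ref{T2} in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{Auxiliary linear problems and a bilinear estimate}\label{S2}

Weak solutions of $Pu=f$ with the conditions \eqref{1.2}--\eqref{1.4} are defined by \eqref{1.5} without the quadratic term.

\begin{lemma}[{\cite[Lemmas~2.1 and 2.12]{F18}}]\label{L1}
Let $\rho,\rho'$ be admissible, $\mu=0$ and $u_0\in L_{2,+}^\rho$. Let $f=f_0+f_{1x}$, where $f_0\in L_1(0,T;L_{2,+}^\rho)$ and $f_1\in L_2(0,T;L_{2,+}^{\rho^2/\rho'})$. Then the linear problem has exactly one weak solution in $L_2(\Pi_T^+)$. It belongs to $X^\rho(\Pi_T^+)$ and satisfies
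\begin{multline}\label{2.1}
\iint u^2(t)\rho+\int_0^t\!\!\iint(3u_x^2+u_y^2)\rho'\\
\le\iint u_0^2\rho+\int_0^t\!\!\iint\bigl[(b\rho'+\rho''')u^2+2f_0u\rho-2f_1(u\rho)_x\bigr].
\end{multline}
\end{lemma}

Next we recall the boundary potential. Extend $\mu\in\widetilde H^{1/3,1}(B_T)$ by zero. According to \cite[Lemmas~2.5, 2.7--2.10 and (2.38)]{F18}, the weak solution of $PJ=0$ with zero initial value and boundary value $\mu$ is
\[
J=\sum_l\mathcal F_t^{-1}\bigl[e^{r_0(\tau,l)x}\widehat\mu_l(\tau)\bigr]\psi_l(y).
\]
With $\varrho=|\tau|^{1/3}+l$, one has $|r_0|\le c\varrho$ and $\operatorname{Re}r_0\le0$, and $\operatorname{Re}r_0\le-c_1\varrho$ outside a bounded set of $(\tau,l)$. The function $J$ is smooth for $x>0$. Its norm in $C([0,T];L_{2,+})\cap L_2(0,T;\widetilde H_+^1)$, and each of its derivatives on $1\le x\le2$, are bounded in terms of $\|\mu\|_{\widetilde H^{1/3,1}}$. Hence $\Psi=J\eta(2-x)$ vanishes for $x\ge2$ and
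\begin{equation}\label{2.2}
\|\Psi\|_{X^\rho(\Pi_T^+)}+\|P\Psi\|_{L_2(\Pi_T^+)}\le c\|\mu\|_{\widetilde H^{1/3,1}(B_T)}.
\end{equation}

We need a pointwise bound as well. Put $d(y)=\sin\varkappa y$, with $\varkappa=\pi/L$ in case a) and $\varkappa=\pi/(2L)$ in case c). In cases b) and d) put $d\equiv1$ and $\varkappa=0$. Then $|\psi_l(y)|\le c\min(1,l\,d(y))$. Let
\[
W(x,y)=\frac{d(y)}{x(x+d(y))}\quad(0<x<2),\qquad W=0\quad(x\ge2).
\]

\begin{lemma}\label{L2}
There is a function $m(t)\ge0$ with $\|m\|_{L_2(0,T)}\le c\|\mu\|_{\widetilde H^{1/3,1}(B_T)}$ such that $|\Psi_x|\le m(t)W^{1/2}$ and $|\Psi|\le c\,m(t)$.
\end{lemma}

\begin{proof}
Write $\Psi_x=\sum g_l(t,x)\psi_l(y)$. For $\gamma=1/2$ and $\gamma=2$,
\[
\sup_{0<x<2}(xl)^\gamma g_l^2\le c\,l^\gamma\int_0^2\bigl(x^{\gamma-1}g_l^2+x^{\gamma+1}g_{lx}^2\bigr)dx.
\]
On $(0,2)$ we have $|\partial_x^n(\eta(2-x)e^{r_0x})|\le c\varrho^ne^{-c_1\varrho x}$ for $n=1,2$. By Plancherel's theorem, the time integral of the right side is therefore at most
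$c\int l^\gamma\varrho^{2-\gamma}|\widehat\mu_l|^2d\tau\le c\int\varrho^2|\widehat\mu_l|^2d\tau$. Thus
\[
m_0^2(t)=\sum_l\sup_{0<x<2}\bigl[(xl)^{1/2}+(xl)^2\bigr]g_l^2
\]
satisfies $\|m_0\|_{L_2(0,T)}\le c\|\mu\|_{\widetilde H^{1/3,1}}$. By the Cauchy--Schwarz inequality,
\[
\Psi_x^2\le cm_0^2\sum_l\frac{\min(1,l^2d^2)}{(xl)^{1/2}+(xl)^2}\le cm_0^2\min\Bigl(\frac1x,\frac d{x^2}\Bigr)\le cm_0^2W.
\]
The bound for $\Psi$ follows by integration from $x$ to $2$, since $W\le1/x$.
\end{proof}

We now pass to the whole strip. For a function $u$ on $\R\times\Sigma$, let $\widehat u(\tau,\xi,l)$ be the Fourier transform in $(t,x)$ of its $l$-th coefficient. Put
\[
\sigma=\tau-\xi^3-\lambda_l\xi+b\xi,\qquad\beta=23/48,
\]
so that $\widehat{Pu}=i\sigma\widehat u$, and define
\[
\|u\|_Y=\|\la\sigma\ra^\beta\widehat u\|,\qquad
\|u\|_{Y^*}=\|\la\sigma\ra^{-\beta}\widehat u\|,\qquad
\|u\|_Z=\|(1+|\xi|+q_l)^{3/4}\widehat u\|.
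\]
Functions given on a time interval are extended by zero when these norms are taken.

\begin{lemma}\label{L3}
Let $I=[t_0,t_1]$ and let $V\in C_w(I;L_2(\Sigma))\cap L_2(I;\widetilde H^1)$ satisfy
\[
PV=G+\partial_xG_1+\partial_y^2G_2+\partial_xG_3
\]
coefficientwise in $y$. Here $G\in L_1(I;L_2(\Sigma))$, $G_1,G_3\in L_2(I\times\Sigma)$ and $G_2\in L_2(I;\widetilde H^1)$. Then for every $r\ge1$
\begin{multline}\label{2.3}
\|V\|_Y\le c\Bigl(\|V(t_0)\|+\|V(t_1)\|+\|V\|+r^{-1/2}\bigl\||DV|\bigr\|+\|G\|_{L_1(I;L_2)}\\
+r^{1/2}\bigl(\|G_1\|+\|G_{2y}\|\bigr)+\|\partial_xG_3\|_{Y^*}\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
Let $\Lambda=1+(\xi^2+\lambda_l)/r$. Where $|\sigma|\le\Lambda$, use $\la\sigma\ra^\beta\le c\Lambda^{1/2}$. Where $|\sigma|>\Lambda$, use the identity
\[
i\sigma\widehat V=e^{-i\tau t_0}\widehat{V(t_0)}-e^{-i\tau t_1}\widehat{V(t_1)}+\widehat G+i\xi\widehat G_1-\lambda_l\widehat G_2+i\xi\widehat G_3
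\]
and multiply it by $\la\sigma\ra^\beta/|\sigma|\le2\la\sigma\ra^{\beta-1}$. Since $\beta<1/2$, this factor is square integrable in $\tau$. Together with Minkowski's inequality, this handles the first three terms. In this region the factor is also at most $2\min(\Lambda^{-1/2},\la\sigma\ra^{-\beta})$, which handles the other three.
\end{proof}

The bilinear estimate rests on a counting lemma. Let $\Gamma=\frac\pi{2L}\mathbb Z$. For $\tau\in\R$, $|\xi|\ge1$ and $q\in\Gamma$ put
\begin{gather*}
E=\tau-\tfrac14\xi(\xi^2+q^2),\qquad Q(a,p)=3\xi a^2+2qap+\xi p^2,\\
\mathcal I(\tau,\xi,q)=\sum_{p\in\Gamma/2}\int_{|a|\le2|\xi|}\la Q(a,p)-E\ra^{-5/6}da,\\
\mathcal B=\bigl\{(\tau,\xi,q):|\xi|\ge1,\ |3\xi^2-q^2|<\xi^2,\ |E|<|\xi|^3/2\bigr\}.
\end{gather*}

\begin{lemma}\label{L4}
For $|\xi|\ge1$,
\begin{equation}\label{2.4}
\mathcal I\le c|\xi|^{-1/2}\ \text{ outside }\mathcal B,\qquad
\sum_{q:\,(\tau,\xi,q)\in\mathcal B}\mathcal I(\tau,\xi,q)\le c|\xi|^{1/2}.
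\end{equation}
\end{lemma}

\begin{proof}
Let $R=|\xi|+|q|$, $p_0=|E/\xi|^{1/2}$ and $\delta(p)=\bigl||p|-p_0\bigr|$. We have
\[
Q/\xi=(p+qa/\xi)^2+a^2(3-q^2/\xi^2).
\]
For $|a|\le2|\xi|$, the last term is at most $12R^2$ in modulus and $|qa/\xi|\le2R$. So if $\delta(p)>10R$, then
\[
|Q-E|\ge|\xi|\bigl((\delta-2R)^2-12R^2\bigr)\ge|\xi|\delta^2/2.
\]
These $p$ contribute at most $c|\xi|^{1/6}R^{-2/3}\le c|\xi|^{-1/2}$ to $\mathcal I$.

There remain at most $cR$ values of $p$. For them write
\[
Q=3\xi\Bigl(a+\frac{qp}{3\xi}\Bigr)^2+\gamma p^2,\qquad\gamma=\frac{3\xi^2-q^2}{3\xi}.
\]
Since $\int_\R\la z^2-A\ra^{-5/6}dz\le c\la A\ra^{-1/3}$, we obtain
\begin{equation}\label{2.5}
\mathcal I\le c|\xi|^{-1/2}(1+S),\qquad S=\sum_{\delta(p)\le10R}\la E-\gamma p^2\ra^{-1/3}.
\end{equation}
If $\gamma\ne0$, then $|E-\gamma p^2|\ge|\gamma|\bigl(|p|-|E/\gamma|^{1/2}\bigr)^2$. Therefore
\begin{equation}\label{2.6}
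S\le c\min\bigl(R,\ 1+(R/|\gamma|)^{1/3}\bigr).
\end{equation}

If $|3\xi^2-q^2|\ge\xi^2$, then $|\gamma|\ge R/c$, and so $S\le c$.

Suppose next that $|3\xi^2-q^2|<\xi^2$ and $|E|\ge|\xi|^3/2$. Then $R\le3|\xi|$ and $p_0\ge|\xi|/\sqrt2$, so $|p|\le c_2p_0$ in the sum $S$. If $|\gamma|\ge|\xi|/(2c_2^2)$, then \eqref{2.6} gives $S\le c$. Otherwise $|\gamma|p^2\le|E|/2$, and $S\le cR|E|^{-1/3}\le c$. This proves the first bound.

On $\mathcal B$ we have $\sqrt2|\xi|<|q|<2|\xi|$ and $|\gamma|\ge\bigl||q|-\sqrt3|\xi|\bigr|$. By \eqref{2.6},
\[
\sum_q(1+S)\le c|\xi|+c\sum_{1\le k\le c|\xi|}(|\xi|/k)^{1/3}\le c|\xi|.
\]
Together with \eqref{2.5}, this proves the second bound.
\end{proof}

\begin{lemma}\label{L5}
For $u,v\in Y\cap Z$,
\begin{equation}\label{2.9}
\|\partial_x(uv)\|_{Y^*}\le c\bigl(\|u\|_Z\|v\|_Y+\|u\|_Y\|v\|_Z\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By duality and density, it suffices to bound $\int_{\R\times\Sigma}uvw_x$ by the right side of \eqref{2.9} times $\|w\|_Y$, for functions with compactly supported Fourier transforms. The change $x\mapsto x-bt$ reduces the problem to $b=0$.

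Each $\psi_l$ is a combination of $e^{\pm iq_ly}$ with $q_l\in\Gamma$. So the eigenfunction expansions extend $u,v,w$ to $y\in\mathbb T=\R/4L\mathbb Z$, and this multiplies all the norms by a fixed constant. From now on hats denote the Fourier transform on $\R^2\times\mathbb T$, and $\sigma=\tau-\xi^3-\xi q^2$. The integral becomes $\int\theta uvw_x$, where $\theta(y)$ is the indicator function of $[0,L]$.

By symmetry, we need only treat the part where the $x$-frequency of $v$ does not exceed that of $u$ in modulus. Up to a constant factor it equals $\int\theta ug$, where
\[
\widehat g(\tau,\xi,q)=\sum_{q'}\iint_{|\xi'|\le|\xi|}\widehat v(\tau',\xi',q')\,i(\xi-\xi')\,\widehat w(\tau-\tau',\xi-\xi',q-q')\,d\tau'd\xi'.
\]
Let $\mathcal R=\{|\xi|\ge1,\ |\sigma|\le|\xi|^3/4\}$. Write $u=u'+u''$, where $\widehat{u'}=\widehat u\,\mathbf 1_{\mathcal R}$.

\emph{The part $u''$.} Sobolev's embedding in $t$, applied after conjugation with the free group, gives
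\[
\|\varphi\|_{L_p(\R;L_2)}\le c\|\la\sigma\ra^{1/2-1/p}\widehat\varphi\|,\qquad2\le p<\infty.
\]
Outside $\mathcal R$ we have $\la\xi\ra^{11/8}\le c\la\sigma\ra^{11/24}$, and $\beta=11/24+1/48$. Hence
\[
\|\la D_x\ra^{11/8}u''\|_{L_{48/23}(\R;L_2)}\le c\|u\|_Y,\qquad\|w\|_{L_{48}(\R;L_2)}\le c\|w\|_Y.
\]
For $|\xi'|\le|\xi|$ we have $|\xi-\xi'|\le2\la\xi\ra^{11/8}\la\xi'\ra^{-3/8}$. The Cauchy--Schwarz inequality in $(\xi,y)$ then yields
\[
\Bigl|\int\theta u''g\Bigr|\le c\int_\R\|\la D_x\ra^{11/8}u''(t)\|\,\|w(t)\|\int_\R\la\xi'\ra^{-3/8}\|\mathcal F_xv(t,\xi',\cdot)\|_{L_\infty(\mathbb T)}\,d\xi'dt.
\]
The inner integral is at most $c\|v(t)\|_{H^{3/4}}$, because
\[
\sum_q\int_\R\la\xi\ra^{-3/4}(1+|\xi|+|q|)^{-3/2}d\xi<\infty.
\]
By H\"older's inequality in $t$, this part is at most $c\|u\|_Y\|v\|_Z\|w\|_Y$.

\emph{The part $u'$.} It is enough to prove that
\begin{equation}\label{2.10}
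\bigl\||\xi|^{-3/4}\mathbf 1_{\mathcal R}\widehat{\theta g}\bigr\|\le c\|v\|_Y\|w\|_Y,
\end{equation}
for then this part is at most $c\|u\|_Z\|v\|_Y\|w\|_Y$.

Let $H=(\la\sigma\ra^{2\beta}|\widehat v|^2)*(\la\sigma\ra^{2\beta}|\widehat w|^2)$, so that $\|H\|_{L_1}\le c\|v\|_Y^2\|w\|_Y^2$. Put $\xi'=\xi/2+a$ and $q'=q/2+p$. Then the values of $\sigma$ for $v$ and $w$ add up to $E-Q(a,p)$. Moreover,
\[
\int_\R\la s\ra^{-2\beta}\la z-s\ra^{-2\beta}ds\le c\la z\ra^{1-4\beta}\le c\la z\ra^{-5/6}.
\]
So the Cauchy--Schwarz inequality gives $|\widehat g|^2\le c\,\xi^2\mathcal IH$ for $|\xi|\ge1$.

Write $g=g_1+g_2$, where $\widehat g_2=\widehat g\,\mathbf 1_{\mathcal B}$, and fix $(\tau,\xi)$ with $|\xi|\ge1$. Multiplication by $\theta$ is bounded in $L_2(\mathbb T)$. Hence \eqref{2.4} gives
\[
\sum_q|\widehat{\theta g_1}|^2\le c\sum_q|\widehat g_1|^2\le c|\xi|^{3/2}\sum_qH.
\]
Now let $(\tau,\xi,q)\in\mathcal B$ and $(\tau,\xi,k)\in\mathcal R$. Then $\tau/\xi\ge\frac34\xi^2+k^2$ and $q^2<4\xi^2$, so
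\[
\xi^2/2>E/\xi\ge k^2-\xi^2/2.
\]
Thus $|k|<|\xi|$, while $|q|>\sqrt2|\xi|$. Consequently $|\widehat\theta(k-q)|\le c/|\xi|$, and there are at most $c|\xi|$ such $k$. By the second bound in \eqref{2.4},
\[
\sum_{k:\,(\tau,\xi,k)\in\mathcal R}|\widehat{\theta g_2}(\tau,\xi,k)|^2\le\frac c{|\xi|}\Bigl(\sum_q|\widehat g_2|\Bigr)^2
\le c|\xi|\sum_q\mathbf 1_{\mathcal B}\mathcal I\,\sum_qH\le c|\xi|^{3/2}\sum_qH.
\]
Dividing by $|\xi|^{3/2}$ and integrating in $(\tau,\xi)$, we obtain \eqref{2.10}.
\end{proof}

\section{Existence of solutions}\label{S3}

Let $u$ be a regular solution and put $U=u-\Psi$. Then $U|_{x=0}=0$ and
\begin{equation}\label{3.1}
PU+UU_x+(\Psi U)_x=F\equiv f-P\Psi-\Psi\Psi_x.
\end{equation}
By \eqref{2.2} and Lemma~\ref{L2}, the norm of $F$ in $L_1(0,T;L_{2,+}^\rho)$ is bounded in terms of the norms of $f$ and $\mu$. Multiplication of \eqref{3.1} by $2U\phi(x)$ gives
\begin{multline}\label{3.2}
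\frac d{dt}\iint U^2\phi+\phi(0)\int_0^LU_x^2|_{x=0}\,dy+\iint(3U_x^2+U_y^2)\phi'\\
=\iint\Bigl[(\phi'''+b\phi'+\Psi\phi'-\Psi_x\phi)U^2+\tfrac23\phi'U^3+2FU\phi\Bigr].
\end{multline}
The condition $s>3/2$ in \cite{F18} ensures that $\Psi_x\in L_2(0,T;L_\infty)$. We do without this by proving that $U$ cannot concentrate near $x=0$ for long.

\begin{lemma}\label{L6}
If $\|\mu\|_{\widetilde H^{1/3,1}(B_T)}+\|f\|_{L_1(0,T;L_{2,+})}\le M$, then a regular solution satisfies
\[
\sup_{[0,T]}\|U(t)\|\le c(M)(1+\|u_0\|).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $M$, but not on $u_0$. For an interval $I=[t_0,t_1]\subset[0,T]$ define $N>0$ and $\mathcal W$ by
\[
N^2=N_0^2+\sup_I\|U\|^2+\int_I\!\int_0^LU_x^2|_{x=0}\,dydt,\qquad\mathcal W=\int_I\!\iint U^2W.
\]
Here $N_0=N_0(L)\ge2$ is so large that $\varkappa+N^{1/3}\le N/2$. The quantity $\mathcal W$ is finite by Hardy's inequality. Lemma~\ref{L2} gives
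\begin{equation}\label{3.3}
\int_I\!\iint|\Psi_x|U^2\le\|m\|_{L_2(I)}N\mathcal W^{1/2}.
\end{equation}
We claim that, uniformly in $I$,
\begin{equation}\label{3.4}
\mathcal W\le cN^2.
\end{equation}
Granting this, \eqref{3.2} with $\phi\equiv1$ yields
\[
N^2\le N_0^2+2\|U(t_0)\|^2+c\|m\|_{L_2(I)}N^2+cN.
\]
So $N\le c(1+\|U(t_0)\|)$ whenever $\|m\|_{L_2(I)}$ is below a constant depending only on $M$. At most $c(M)$ such intervals cover $[0,T]$, and the lemma follows. It remains to prove \eqref{3.4}. Put $\epsilon=1/N$.

\emph{Step 1: a harmonic weight.} Let $a_l=\int_0^L\psi_l\,dy$, so that $\sum a_l^2=L$. Define
\[
\Theta(x,y)=\sum_la_le^{-q_l(x+\epsilon)}\psi_l(y).
\]
This function is harmonic. In cases b) and d), $\Theta\equiv1$. In cases a) and c), summation of the series gives
\[
\Theta=\frac2\pi\arctan\frac{d(y)}{s(x)},\qquad s(x)=\sinh\varkappa(x+\epsilon).
\]
Here $\Theta\sim d/(d+s)$ and $|\Theta_x|\le c\,d(1+s)/(d+s)^2$. Hence in all four cases
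\begin{equation}\label{3.5}
\frac{e^{-\varkappa x}\,d}{c(d+x+\epsilon)}\le\Theta\le1,\qquad
\frac{\Theta_x^2}\Theta\le c+\frac c{(d+x+\epsilon)^2}.
\end{equation}
In particular, $\iint\Theta_x^2\Theta^{-1}e^{-x}\le c\log N$.

\emph{Step 2: a linear functional.} We show that
\begin{equation}\label{3.6}
\mathcal A(K)\equiv\int_I\!\iint U^2\Theta e^{-Kx}\le cK^{-3}N^2\qquad\text{for }1\le K\le N^{1/3}.
\end{equation}
Put $k_l=K+q_l$ and
\begin{gather*}
\Phi=\sum_la_le^{-\epsilon q_l}k_l^{-1}\bigl(e^{-x/k_l^2}-e^{-k_lx}\bigr)\psi_l(y),\\
\Upsilon=\sum_la_le^{-\epsilon q_l}k_l^{-3}e^{-x/k_l^2}\psi_l(y).
\end{gather*}
The function $\Phi$ is smooth, satisfies \eqref{1.4} and vanishes at $x=0$. Also $\Phi_x=\Theta e^{-Kx}-\Upsilon$. By Parseval's identity,
\begin{equation}\label{3.7}
\|\Phi\|+\|\Phi_x\|+\|\Phi_x|_{x=0}\|_{L_2(0,L)}+\|\Delta\Upsilon\|\le c.
\end{equation}

The partial sums of $\sum a_l\psi_l$ are uniformly bounded, being those of a constant or of the Fourier series of a square wave. The sequence $e^{-\epsilon q_l}k_l^{-3}$ is non-increasing and at most $K^{-3}$. The sequence $e^{-x/k_l^2}$ is non-decreasing and at most $1$. Summation by parts therefore gives $|\Upsilon|\le cK^{-3}$.

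Multiplying \eqref{3.1} by $\Phi$ and integrating, we find
\begin{multline*}
\frac12\int_I\!\iint U^2\Phi_x=\iint U\Phi\,\Big|_{t_0}^{t_1}+\int_I\!\int_0^L(U_x\Phi_x)|_{x=0}\,dydt\\
-\int_I\!\iint\bigl[U(b\Phi_x+\Psi\Phi_x+\Delta\Phi_x)+F\Phi\bigr].
\end{multline*}
Since $\Delta\Phi_x=(K^2\Theta-2K\Theta_x)e^{-Kx}-\Delta\Upsilon$, it follows from \eqref{3.7} and Lemma~\ref{L2} that
\[
\tfrac12\mathcal A(K)\le cK^{-3}N^2+cN+\int_I\!\iint|U|\bigl(K^2\Theta+2K|\Theta_x|\bigr)e^{-Kx}.
\]
By Step~1, the last integral is at most $\frac14\mathcal A(K)+c(K^3+K^2\log N)$. Finally, $K^3+K^2\log N\le cN\le cK^{-3}N^2$. This proves \eqref{3.6}.

\emph{Step 3: the region $x>\epsilon$.} For $\epsilon<x<2$, \eqref{3.5} gives $W\le c\,\Theta/x$. In this region also
\[
\frac1x\le c\sum_{1\le2^i\le N^{1/3}}2^ie^{-2^ix}+cNe^{-N^{1/3}x}.
\]
By \eqref{3.6}, its contribution to $\mathcal W$ is at most $c\sum_i2^{-2i}N^2+cN\cdot N\le cN^2$.

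\emph{Step 4: the region $x<\epsilon$.} Put
\[
\mathcal G=\int_I\!\iint(U_x^2+U_y^2)e^{-Nx},\qquad\mathcal A_*=\int_I\!\iint U^2e^{-Nx}.
\]
Inequality \eqref{1.6}, applied to $Ue^{-Nx/2}$, gives
\[
\int_I\!\iint|U|^3e^{-Nx}\le N\int_I\|Ue^{-Nx/2}\|_{L_4}^2dt\le\tfrac12\mathcal G+cN^2\mathcal A_*.
\]
Take $\phi=\epsilon(1-e^{-Nx})$ in \eqref{3.2} and use \eqref{3.3}. We get
\begin{equation}\label{3.8}
\mathcal G\le c\bigl(N^2\mathcal A_*+N^2+\mathcal W^{1/2}\bigr).
\end{equation}

Let $0<\delta<1$. The set $\{y:d(y)<\delta\epsilon\}$ is empty in cases b) and d). In cases a) and c) it consists of intervals of length at most $c\delta\epsilon$, each with an endpoint where $U=0$. So it contributes at most $c\delta^2N^{-2}\mathcal G$ to $\mathcal A_*$. On its complement, \eqref{3.5} and the choice of $N_0$ give
\[
e^{-Nx}\le c(\delta)(1+Nx)^{-1}e^{-Nx/2}\le c(\delta)\Theta e^{-N^{1/3}x}.
\]
Thus $\mathcal A_*\le c\delta^2N^{-2}\mathcal G+c(\delta)N$ by \eqref{3.6}. Fixing $\delta$ small, we deduce from \eqref{3.8} that $\mathcal G\le c(N^3+\mathcal W^{1/2})$.

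Since $U|_{x=0}=0$, we have $\int_0^\epsilon U^2x^{-1}dx\le\epsilon\int_0^\epsilon U_x^2dx$. Together with Step~3 this gives
\[
\mathcal W\le cN^2+c\epsilon\mathcal G\le cN^2+c\mathcal W^{1/2},
\]
and \eqref{3.4} follows.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{T1}]
From here the argument is that of \cite{F18}. Consider first a regular solution. Below, constants depend only on the norms of the data that appear in the theorem.

By Lemma~\ref{L6}, $\|U(t)\|\le c$. On the support of $\Psi$ we have $\rho\le c\rho'$. So \eqref{1.6}, applied to $U(\rho')^{1/2}$, gives
\begin{multline*}
\iint\bigl(|U|^3\rho'+|\Psi_x|U^2\rho\bigr)\le c(1+\|\Psi_x\|)\|U(\rho')^{1/2}\|_{L_4}^2\\
\le\frac12\iint|DU|^2\rho'+c(1+\|\Psi_x\|^2)\iint U^2\rho.
\end{multline*}
Now \eqref{3.2} with $\phi=\rho$, Gronwall's lemma and \eqref{2.2} imply
\begin{equation}\label{3.9}
\|u\|_{X^\rho(\Pi_T^+)}\le c.
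\end{equation}
In particular, $\int_0^T\!\iint|\Psi_x|U^2\le c$. Using \eqref{3.2} again with $\phi=\rho_0(x-x_0)$, $x_0\ge0$, and treating the cubic term as before, we obtain $\lambda^+(|Du|;T)\le c$.

Approximate the given data in their norms by regular data. The corresponding solutions $u_n$ satisfy the above bounds uniformly. By \eqref{1.1}, $u_{nt}$ is bounded in $L_1(0,T;H^{-3}(\Sigma_+))$. By the Aubin--Lions--Simon lemma \cite{S}, a subsequence converges in $L_2$ on bounded subsets of $\Pi_T^+$. This allows us to pass to the limit in \eqref{1.5}. The limit $u$ inherits the bounds. It is weakly continuous in $L_{2,+}^\rho$, since $u_t\in L_1(0,T;H^{-3}(\Sigma_+))$.
\end{proof}

\section{Uniqueness and continuous dependence}\label{S4}

\begin{theorem}\label{T4}
Let $\rho=(1+x)^{2\alpha}$ with $\alpha\ge3/8$. Let $u,\widetilde u\in X_w^\rho(\Pi_T^+)$ be weak solutions with data $(u_0,\mu,f)$ and $(\widetilde u_0,\widetilde\mu,\widetilde f)$ as in Theorem~\ref{T1}. Suppose that the norms of $u,\widetilde u$ in $X_w^\rho(\Pi_T^+)$ and of $f,\widetilde f$ in $L_1(0,T;L_{2,+}^\rho)$ are at most $M$. Then
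\[
\|u-\widetilde u\|_{X_w^\rho(\Pi_T^+)}\le c(M)\Bigl(\|u_0-\widetilde u_0\|_{L_{2,+}^\rho}+\|\mu-\widetilde\mu\|_{\widetilde H^{1/3,1}(B_T)}+\|f-\widetilde f\|_{L_1(0,T;L_{2,+}^\rho)}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $I=[t_0,t_1]\subset[0,T]$ have length $h\le1$. Put
\[
[w]^2=\sup_I\iint w^2\rho+\int_I\!\iint|Dw|^2\rho',\qquad[f]_*=\|f\|_{L_1(I;L_{2,+}^\rho)}.
\]
Let $\zeta_j(x)=\eta(2-2^{-j}x)$, $\chi_j=\zeta_j^2-\zeta_{j-1}^2$ and $\chi_j^*=\chi_{j-1}+\chi_j+\chi_{j+1}$. In what follows $j\ge0$ and $r=2^j$. Then $\chi_j$ is supported in $[r/2,2r]$, where $\chi_j^*=1$, and $\chi_j^*$ is supported in $[r/4,4r]$. With $\Omega_j=(r/4,4r)\times(0,L)$, define
\begin{gather*}
e_j(w)=\sum_{i=0}^1\|w(t_i)\|_{L_2(\Omega_j)}+\|w\|_{L_2(I\times\Omega_j)}+r^{-1/2}\bigl\||Dw|\bigr\|_{L_2(I\times\Omega_j)},\\
z_j(w)=\|w\|_{L_2(I\times\Omega_j)}^{1/4}\bigl\||Dw|\bigr\|_{L_2(I\times\Omega_j)}^{3/4},\qquad
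n_j(f)=\|f\|_{L_1(I;L_2(\Omega_j))}.
\end{gather*}
On $\Omega_j$ we have $\rho\sim r^{2\alpha}$ and $\rho'\sim r^{2\alpha-1}$. So H\"older's and Minkowski's inequalities give
\begin{equation}\label{4.1}
\begin{gathered}
\sum_jr^{2\alpha}e_j^2(w)\le c[w]^2,\qquad\sum_jr^{2\alpha}n_j^2(f)\le c[f]_*^2,\\
\sum_jr^{2\alpha-3/4}z_j^2(w)\le ch^{1/4}[w]^2.
\end{gathered}
\end{equation}
Since $\alpha\ge3/8$, it follows that
\begin{equation}\label{4.2}
z_j(u)+z_j(\widetilde u)\le cMh^{1/8}\qquad\text{for all }j\ge0.
\end{equation}

\emph{Step 1: localization.} Suppose that $v,w\in X_w^\rho(\Pi_T^+)$ and that $Pw=g-(vw)_x$ in the weak sense, with $g\in L_1(I;L_{2,+}^\rho)$. By \eqref{1.6}, $vw\in L_2(I\times\Omega_j)$. Let $\chi$ be either $\chi_j$ or $r^{-2\alpha}\rho\chi_j$, so that $|\chi^{(k)}|\le c(k)r^{-k}$. Then in $I\times\Sigma$
\begin{equation}\label{4.3}
\begin{gathered}
P(\chi w)=\chi g-(\chi vw)_x+\chi'vw+\mathcal C_\chi w,\\
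\mathcal C_\chi w=(b\chi'+\chi''')w+3(\chi'w_x)_x+(\chi'w)_{yy}.
\end{gathered}
\end{equation}
Apply Lemma~\ref{L3} with $G_2=\chi'w$, and first include the term $-\chi vw$ in $G_1$. This gives
\begin{equation}\label{4.4}
\|\chi w\|_Y\le c\bigl(e_j(w)+n_j(g)+r^{1/2}\|vw\|_{L_2(I\times\Omega_j)}\bigr)<\infty.
\end{equation}

Suppose now that $\chi_j^*v\in Y$. Apply Lemma~\ref{L3} with $G_3=-(\chi_j^*v)(\chi w)$, and use Lemma~\ref{L5}. By interpolation, $\|\chi w\|_Z\le cz_j(w)$ and $\|\chi_j^*v\|_Z\le cz_j(v)$. By \eqref{1.6}, $\|\chi'vw\|_{L_1(I;L_2)}\le cr^{-1}z_j(v)z_j(w)$. Hence
\begin{equation}\label{4.5}
\|\chi w\|_Y\le c\Bigl(e_j(w)+n_j(g)+z_j(v)\|\chi w\|_Y+z_j(w)\bigl(\|\chi_j^*v\|_Y+r^{-1}z_j(v)\bigr)\Bigr).
\end{equation}

\emph{Step 2: Bourgain norms of a weak solution.} Take $w=u$, $v=u/2$ and $g=f$, and put $y_j=r^{3/8}\|\chi_ju\|_Y$. By \eqref{1.6}, $\|u^2\|_{L_2(I\times\Omega_j)}\le cM^2r^{1/2-2\alpha}$. So \eqref{4.4} gives the rough bound $y_j\le c(M)2^j$ for $j\ge0$. Then \eqref{4.1}, \eqref{4.2} and \eqref{4.5} give
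\[
y_j\le c(M)+c(M)h^{1/8}(y_{j-1}+y_j+y_{j+1}),\qquad j\ge1.
\]
Choose $h\le h_0(M)$ so that the last coefficient is at most $1/10$. For each $k\ge0$, the number $S_k=\sup_{j\ge0}2^{-|j-k|}y_j$ is finite by the rough bound. It satisfies $S_k\le c(M)+S_k/2$. Hence $y_k\le c(M)$ for all $k$. The same holds for $\widetilde u$.

From now on let $v=(u+\widetilde u)/2$, $w=u-\widetilde u$ and $g=f-\widetilde f$. We have shown that
\begin{equation}\label{4.6}
\|\chi_j^*v\|_Y\le c(M)r^{-3/8},\qquad j\ge1.
\end{equation}

\emph{Step 3: Bourgain norms of the difference.} We have $Pw=g-(vw)_x$. By \eqref{4.4}, $\|\chi w\|_Y$ is finite. After decreasing $h_0$, we can therefore absorb the term $z_j(v)\|\chi w\|_Y$ in \eqref{4.5}. For $j\ge1$ and both choices of $\chi$ we obtain
\[
\|\chi w\|_Y\le c(M)E_j,\qquad E_j=e_j(w)+n_j(g)+r^{-3/8}z_j(w).
\]
By \eqref{4.1}, $\sum r^{2\alpha}E_j^2\le c([w]+[g]_*)^2$. For $j\ge2$, apply Lemma~\ref{L5} to the pair $\chi_j^*v$, $\chi_j^*w$. With \eqref{4.2} and \eqref{4.6} it gives
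\[
\Bigl|\int_I\!\iint vw(\rho\chi_jw)_x\Bigr|\le c(M)r^{2\alpha}\Bigl(h^{1/8}(E_{j-1}+E_j+E_{j+1})+r^{-3/8}z_j(w)\Bigr)E_j.
\]
We sum over $j$, using the Cauchy--Schwarz inequality and the last bound in \eqref{4.1}:
\begin{equation}\label{4.7}
\sum_{j\ge2}\Bigl|\int_I\!\iint vw(\rho\chi_jw)_x\Bigr|\le c(M)h^{1/8}\bigl([w]+[g]_*\bigr)^2.
\end{equation}
Applied to a subinterval $[t_0,t]$ of $I$, this holds with the same right side.

\emph{Step 4: the energy inequality.} Let $\Psi$ be constructed from $\mu-\widetilde\mu$, and put $U=w-\Psi$ and $F=g-P\Psi$. Then $U$ is a weak solution of $PU=F-(vw)_x$ with zero boundary value at $x=0$.

Let $\mathcal P_n$ be the projection onto $\psi_1,\dots,\psi_n$. As in \eqref{4.3}, the function $\zeta_k\mathcal P_nU$ solves the linear problem on $I$ with zero boundary value and right side
\[
\mathcal P_n\bigl[\zeta_kF-(\zeta_kvw)_x+\zeta_k'vw+\mathcal C_{\zeta_k}U\bigr].
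\]
This right side has bounded support in $x$ and is of the form required in Lemma~\ref{L1}. Write down \eqref{2.1}, integrate the term containing $U_{yy}$ by parts in $y$, and let $n\to\infty$. The two terms with $vw$ combine into $2\int\!\iint vw(\zeta_k^2\rho U)_x$. Since $|\zeta_k'|\rho\le c\rho'$, the contribution of $\mathcal C_{\zeta_k}U$ is at most
\[
c\int_I\!\iint_{x>2^k}\bigl(|DU|^2\rho'+U^2\rho\bigr),
\]
which tends to zero as $k\to\infty$.

Now $\zeta_k^2=\zeta_1^2+\sum_{j=2}^k\chi_j$, and $U=w$ on the support of $\chi_j$ for $j\ge2$. These terms are covered by \eqref{4.7}. For the remaining one, \eqref{1.6} gives
\[
\int_I\!\iint\bigl|vw(\zeta_1^2\rho U)_x\bigr|\le c\,\omega(I)[w][U],\qquad
\omega(I)=\|v\|_{L_4(I\times(0,4)\times(0,L))}.
\]
Letting $k\to\infty$ and taking the supremum over $t\in I$, we arrive at
\[
[U]^2\le c\|U(t_0)\|_{L_{2,+}^\rho}^2+c[F]_*[U]+c(M)\bigl(h^{1/8}+\omega(I)\bigr)\bigl([U]+[\Psi]+[g]_*\bigr)^2.
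\]
By \eqref{1.6}, $\omega([0,T])\le cM$. So $[0,T]$ splits into at most $c(M)$ intervals on which $h\le h_0$ and $c(M)(h^{1/8}+\omega(I))\le1/4$. On each of them
\[
[U]\le c\bigl(\|U(t_0)\|_{L_{2,+}^\rho}+[F]_*+[\Psi]+[g]_*\bigr).
\]
Iterating this estimate and using \eqref{2.2}, we complete the proof.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{T1}]
If $\rho'\ge c_0(1+x)^{-1/4}$, then $(1+x)^{3/4}\le c\rho$. Hence $X_w^\rho\subset X_w^{(1+x)^{3/4}}$ and $L_{2,+}^\rho\subset L_{2,+}^{(1+x)^{3/4}}$. Theorem~\ref{T4} with $\alpha=3/8$ then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{3.9} and Theorem~\ref{T4}, the regular solutions $u_n$ of Section~\ref{S3} form a Cauchy sequence in $X^\rho(\Pi_T^+)$. So the unique weak solution belongs to this space and satisfies \eqref{3.9}. Another application of Theorem~\ref{T4} gives the Lipschitz bound.
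\end{proof}

\section{Failure of uniform continuity for weaker weights}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}]
We let a long wave of small amplitude travel together with a short wave and shift its phase.

\emph{Step 1: the modes.} Put $e_q=\sqrt{2/L}\sin qy$ in cases a) and c), and $e_q=\sqrt{2/L}\cos qy$ in cases b) and d). Let $q\to\infty$ through the numbers $q_l$. Set $p=2q+\varkappa$, with $\varkappa$ as in Section~\ref{S2}. In each case $e_p$ is again one of the eigenfunctions. Let
\[
\gamma=\int_0^Le_q^2e_p\,dy.
\]
In cases b) and d), $\gamma=(2L)^{-1/2}$. In cases a) and c),
\[
\sin^2qy\,\sin py=\tfrac12\sin py-\tfrac14\sin(p+2q)y-\tfrac14\sin\varkappa y,
\]
so $\gamma\to-(2/L)^{3/2}(1-\cos\varkappa L)/(4\varkappa)\ne0$. Thus $|\gamma|\sim1$ for large $q$.

Define $N>0$ by $3N^2+q^2=p^2$, so that $N\sim q$. Put
\begin{gather*}
\ell=N^{1/2},\qquad a=N^{-2\alpha}\ell^{-1/2},\\
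X=\frac{x-N^2+(p^2-b)t}\ell,\qquad\vartheta=Nx+(N^3+Nq^2-bN)t.
\end{gather*}
Then $a\le1$, and $aN=N^{3/4-2\alpha}\to\infty$ because $\alpha<3/8$. For $G=G(t,X)$, direct calculation gives
\begin{equation}\label{5.1}
P\bigl[Ge^{ij\vartheta}\psi_l\bigr]=e^{ij\vartheta}\psi_l\Bigl(G_t+iD_{jl}G+\frac{C_{jl}}\ell G_X+3ijG_{XX}+\ell^{-3}G_{XXX}\Bigr),
\end{equation}
where
\[
D_{jl}=jN\bigl((1-j^2)N^2+q^2-\lambda_l\bigr),\qquad C_{jl}=p^2-3j^2N^2-\lambda_l.
\]
Both coefficients vanish for $j=0$, $\lambda_l=p^2$ and for $j=1$, $\lambda_l=q^2$. Further,
\[
|D_{1l}|\ge Nq|q-q_l|,\qquad|D_{2l}|=2N(p^2-2q^2+\lambda_l)\ge2N(2q^2+\lambda_l).
\]
So for $j=1,2$, with the indices $\lambda_l=q^2$ omitted when $j=1$,
\begin{equation}\label{5.2}
\sum_l|D_{jl}|^{-2}\le cN^{-4},\qquad|C_{jl}|\le c|D_{jl}|/N.
\end{equation}

\emph{Step 2: approximate solutions.} Fix real functions $A,B\in C_0^\infty(\R)$ with $\|A\|=\varepsilon$ and $B=1$ on the support of $A$. Fix $\kappa\in(0,1)$ and let
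\[
t_*=\frac\pi{\kappa|\gamma|aN}.
\]
Then $t_*\to0$ as $q\to\infty$. For $\nu\in\{0,\kappa\}$ and $0\le t\le t_*$ define
\[
\mathcal A=A(X)e^{-i\nu\gamma aNt},\qquad
V_0^\nu=a\operatorname{Re}(\mathcal Ae^{i\vartheta})e_q+a\nu B(X)e_p.
\]
This function is supported in the set $|X|\le c$, on which $x=N^2(1+o(1))$. Below, $O(\delta)$ denotes a function supported in this set whose norm in $L_2(0,L)$ is at most $c\delta$ for all $(t,x)$. Since $B\mathcal A=\mathcal A$, \eqref{5.1} gives
\begin{gather*}
PV_0^\nu+V_0^\nu V_{0x}^\nu=a^2N\operatorname{Re}\sum_{j=1}^2\mathcal A^je^{ij\vartheta}g_j(y)+O(a),\\
g_1=i\nu(e_qe_p-\gamma e_q),\qquad g_2=\tfrac i2e_q^2.
\end{gather*}
By the choice of $\gamma$, the function $g_1$ is orthogonal to $e_q$. In case d) it is a cosine polynomial, so it is also orthogonal to $\sin qy$. We may therefore define
\[
V_1^\nu=-a^2N\operatorname{Re}\sum_{j=1}^2\mathcal A^je^{ij\vartheta}\sum_l\frac{g_{jl}}{iD_{jl}}\psi_l(y),\qquad g_{jl}=\int_0^Lg_j\psi_l\,dy,
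\]
with the same indices omitted as in \eqref{5.2}. This function is smooth in $(t,x)$, has two square integrable derivatives in $y$, and satisfies \eqref{1.4}. By \eqref{5.1} and \eqref{5.2},
\begin{gather*}
|V_1^\nu|\le ca^2/N,\qquad|V_{1x}^\nu|\le ca^2,\\
PV_1^\nu=-a^2N\operatorname{Re}\sum_{j=1}^2\mathcal A^je^{ij\vartheta}g_j+O(a^2).
\end{gather*}
The quadratic terms involving $V_1^\nu$ are $O(a^3)$. Thus $V=V_0^\nu+V_1^\nu$ satisfies
\[
|V_x|\le caN,\qquad\|PV+VV_x\|\le ca\ell^{1/2}=cN^{-2\alpha}.
\]

\emph{Step 3: the error.} Let $u^\nu$ be the regular solution with initial value $V_0^\nu|_{t=0}$ and with $\mu=0$, $f=0$. The difference $w=u^\nu-V$ vanishes at $x=0$ and satisfies
\[
Pw+ww_x+(Vw)_x=-(PV+VV_x).
\]
Therefore
\[
\frac d{dt}\|w\|^2\le caN\|w\|^2+cN^{-2\alpha}\|w\|,\qquad\|w(0)\|\le cN^{-2\alpha-1}.
\]
Since $aNt_*\le c/\kappa$, Gronwall's lemma and the bound for $V_1^\nu$ give
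\begin{equation}\label{5.3}
\|u^\nu(t_*)-V_0^\nu(t_*)\|\le ce^{c/\kappa}(t_*+N^{-1})N^{-2\alpha}=o(N^{-2\alpha})
\end{equation}
as $q\to\infty$ with $\kappa$ fixed.

\emph{Step 4: conclusion.} On the set $|X|\le c$ we have $\rho^{1/2}=N^{2\alpha}(1+o(1))$. Hence
\begin{gather*}
\|u^\nu(0)\|_{L_{2,+}^\rho}\le\varepsilon/\sqrt2+\kappa\|B\|+o(1),\\
\|u^\kappa(0)-u^0(0)\|_{L_{2,+}^\rho}=\kappa\|B\|+o(1).
\end{gather*}
At time $t_*$ the two short waves are in antiphase:
\[
V_0^\kappa(t_*)-V_0^0(t_*)=-2aA(X)\cos\vartheta\,e_q+a\kappa B(X)e_p.
\]
The two terms on the right are orthogonal. Restricting the weighted norm to $|X|\le c$ and using \eqref{5.3}, we get
\[
\|u^\kappa(t_*)-u^0(t_*)\|_{L_{2,+}^\rho}\ge\sqrt2\,\varepsilon-o(1).
\]
It remains to take a sequence $\kappa_n\to0$ with $\kappa_n\|B\|\le\varepsilon/4$, and then for each $n$ a sufficiently large $q$.
\end{proof}

\end{document}
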